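\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{The dual complex of a $G$-variety via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Esser's theorem that the top homology of the dual
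complex of a $G$-variety depends only on the equivariant birational type.
We identify the union of the top-dimensional simplices with a space of
valuations defined by the action on the function field.  The proof uses
neither weak factorization nor resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

Two varieties with actions of a finite group $G$ are
\textit{$G$-birational} if their function fields are equivariantly
isomorphic over the ground field.  To tell actions apart, one looks for
data that can be read off from a smooth projective model but depend only
on this field.

Fixed loci are a rich source of such data.  Examples include the existence
of a fixed point for an abelian subgroup \cite[App.~A]{RY1}, the
determinant of the tangent weights at such a point \cite{RY2}, and the
class of the action in the equivariant Burnside group \cite{KT1}; see
\cite{KT2} for a survey.  Esser \cite{Esser} organized the fixed divisors
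of an $n$-dimensional $G$-variety $X$, together with certain of their
intersections, into a \textit{dual complex} $\cD_G(X)$.  His main theorem
says that $H_{n-1}(\cD_G(X))$ is a $G$-birational invariant.  The proof
reduces to a single blowup by the equivariant weak factorization theorem
\cite{AKMW}.  It then treats two kinds of centers, one by stellar
subdivision and the other by Luna's slice theorem and a description of
invariant subvarieties.

In this paper, we prove the theorem without comparing models at all
(Theorem~\ref{main}).  Consider the real valuations of $k(X)$ which have
residue field $k$ and are invariant under a subgroup $(\Z/p)^n \subset G$.
Invariance forces the eigencoordinates at the center of such a valuation
to have $\Q$-linearly independent values, so the valuation is monomial on
\textit{every} smooth projective model (Lemma~\ref{key}).  These
valuations therefore form a dense subset of the union of the
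$(n-1)$-simplices of $\cD_G(X)$, and taking their closure recovers that
union from the function field.  Only textbook algebra is needed.  We also
include a short derivation of Esser's application to hypersurfaces
(Theorem~\ref{hypersurfaces}).

Several of the ideas are borrowed.  The realization of a dual complex by
monomial valuations is standard \cite{Thuillier},
\cite[Sections 3--4]{JM}, and we recall its proof.  Showing that a union
of faces is independent of the model by describing its valuations
intrinsically is the method of Kontsevich--Soibelman \cite{KS} and
Musta\c{t}\u{a}--Nicaise \cite{MN}, who use a differential form where we
use a group action.  Lemma~\ref{key} rests on the classical pairing
between an inertia group and a value group
\cite[Chapter VI, \S 12]{ZS}, and its counterpart in Esser's proof is the
description of invariant subvarieties in \cite[Lemma 2.4]{Esser}.

\subsection{Notation}
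As in \cite{Esser}, the ground field $k$ is algebraically closed of
characteristic zero.  A \textit{$G$-variety} is an irreducible smooth
projective variety $X$ of dimension $n \geq 1$ on which the finite group
$G$ acts faithfully.  It has \textit{abelian stabilizers} if the
stabilizer $G_x$ of each closed point $x$ is abelian.  We write $X^H$ for
the fixed scheme of $H \subset G$.  A finite abelian group has
\textit{rank} $r$ if it can be generated by $r$ elements and no fewer; it
then contains $(\Z/p)^r$ for some prime $p$.

A \textit{valuation} of $K = k(X)$ is always real-valued and trivial on
$k$.  By the valuative criterion of properness, a valuation $v$ has a
unique \textit{center}: the scheme point $\xi \in X$ such that $v$ is
nonnegative on $\cO_{X,\xi}$ and positive on its maximal ideal.  We
abbreviate $t^m = \prod t_i^{m_i}$ and
$\alpha \cdot m = \sum \alpha_i m_i$.

\section{Dual Complexes}

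Let $X$ be a $G$-variety with abelian stabilizers and $x \in X$ a closed
point.  By averaging, the map
$\mathfrak{m}_x \to \mathfrak{m}_x/\mathfrak{m}_x^2$ has a
$G_x$-equivariant linear section.  Hence there are
\textit{eigencoordinates} at $x$, that is, a regular system of parameters
$t_1,\dots,t_n$ with $g^* t_i = \chi_i(g) t_i$ for characters $\chi_i$ of
$G_x$.  The group $G_x$ acts on $\cO_{X,x} \subset k[[t_1,\dots,t_n]]$ by
rescaling the variables, so $(\chi_1,\dots,\chi_n)$ embeds it in
$(k^*)^n$.  For $H \subset G_x$, the ideal of $X^H$ at $x$ is generated by
the differences $h^*f - f$, and therefore
\begin{equation}
\label{fixed}
X^H = \{t_i = 0 \text{ for all $i$ with } \chi_i|_H \neq 1\}
\quad \text{near } x.
\end{equation}

In particular, $X^H$ is smooth, and the prime divisors fixed pointwise by
some $g \neq 1$ form a simple normal crossings divisor $R$.  A
\textit{stratum} of $R$ is a component $Z$ of an intersection
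$D_1 \cap \dots \cap D_r$ of $r \geq 1$ distinct components of $R$.  For
nonempty $I \subset \{1,\dots,r\}$, let $Z_I$ be the component of
$\bigcap_{i \in I} D_i$ containing $Z$.  The usual dual complex $\cD(R)$
has a simplex
$$\Delta_Z = \{\alpha \in \R_{\geq 0}^r : \alpha_1 + \dots + \alpha_r = 1\}$$
for each stratum $Z$, with the face supported on $I$ identified with
$\Delta_{Z_I}$.

Following Esser, a \textit{maximal rank stratum} is a component $Z$ of
$X^H$, for some nontrivial abelian $H \subset G$, such that
$\codim Z = \rank H$.  The next lemma, a variant of
\cite[Lemma 2.1]{Esser}, shows that these strata define a complex.

\begin{lemma}
\label{strata}
A maximal rank stratum $Z$ is a stratum of $R$, and each $Z_I$ is again a
maximal rank stratum.  A closed point is a maximal rank stratum if and
only if it is fixed by a subgroup $A \cong (\Z/p)^n$ of $G$ for some prime
$p$.  In that case, its eigencoordinates are local equations for the
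components of $R$ through it, and $A$ acts on them as the full group
$\mu_p^n$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $X^H$ with $\codim Z = \rank H = r$, and take
eigencoordinates at a closed point $x \in Z$.  By \eqref{fixed}, exactly
$r$ of the characters are nontrivial on $H$, say $\chi_1,\dots,\chi_r$.
They embed $H$ in $(k^*)^r$, so they map any subgroup
$(\Z/p)^r \subset H$ onto $\mu_p^r$.  For $I \subset \{1,\dots,r\}$, the
subgroup $\mu_p^I$ has rank $|I|$, and its fixed locus near $x$ is
$\{t_i = 0 : i \in I\}$.  This proves everything except the ``if''
statement.  For that, a subgroup $(\Z/p)^n \subset G_x$ maps onto
$\mu_p^n$, so $x$ is isolated in its fixed locus by \eqref{fixed}.
\end{proof}

\begin{definition}
The \textit{dual complex} $\cD_G(X)$ is the subcomplex of $\cD(R)$ formed
by the simplices of the maximal rank strata.  We write
$\cP_G(X) \subset \cD_G(X)$ for the union of its closed $(n-1)$-simplices,
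which may be empty.
\end{definition}

The cells and attaching maps of $\cD_G(X)$ are exactly those of
\cite[Definition 2.2]{Esser}.  The second assertion below is
\cite[Theorem 2.3]{Esser}.

\begin{theorem}
\label{main}
Let $X$ and $Y$ be $G$-varieties of dimension $n$ with abelian
stabilizers.  A $G$-birational map $X \dashrightarrow Y$ induces a
homeomorphism $\cP_G(X) \cong \cP_G(Y)$.  In particular,
$$H_{n-1}(\cD_G(X)) \cong H_{n-1}(\cD_G(Y)).$$
\end{theorem}

\begin{proof}
Give the set of nontrivial valuations of $K = k(X)$ the topology of
pointwise convergence on $K^*$, and let $\cV(K)$ be its quotient by
positive scaling.  This space is Hausdorff: if $v$ and $w$ are
inequivalent, weak approximation gives $f \in K^*$ with $v(f) > 0 > w(f)$,
and each of these sign conditions is open and unaffected by scaling.

We first recall the standard embedding of $\cD(R)$ in $\cV(K)$.  Let $Z$
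be a stratum, and let $t_1,\dots,t_r \in \cO_{X,Z}$ be equations for the
components of $R$ containing it.  By Cohen's structure theorem, the
completion of $\cO_{X,Z}$ is $k(Z)[[t_1,\dots,t_r]]$.  For
$\alpha \in \Delta_Z$ and $f = \sum c_m t^m \neq 0$, set
$$v_{Z,\alpha}(f) \coloneqq \min \{\alpha \cdot m : c_m \neq 0\}.$$
Only the finitely many monomials of $f$ that are minimal under
divisibility matter, so this is continuous in $\alpha$.  It defines a
valuation of $K$: for $\alpha$ in the interior because the parts of lowest
weight multiply, and for all $\alpha$ by continuity.  For every
$\lambda \in \R$, we have the equality of ideals
\begin{equation}
\label{ideals}
\{f \in \cO_{X,Z} : v_{Z,\alpha}(f) \geq \lambda\}
= (t^m : m \in \Z_{\geq 0}^r,\ \alpha \cdot m \geq \lambda),
\end{equation}
since it holds in the completion, which is faithfully flat.  Thus
$v_{Z,\alpha}$ depends only on $Z$ and $\alpha$.

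Let $I = \{i : \alpha_i > 0\}$.  By \eqref{ideals}, the elements of
positive value form the prime ideal $(t_i : i \in I)$, so the center of
$v_{Z,\alpha}$ is the generic point of $Z_I$.  Localizing \eqref{ideals}
at this prime gives $v_{Z,\alpha} = v_{Z_I,\alpha|_I}$.  Hence the maps
$\alpha \mapsto v_{Z,\alpha}$ glue to a continuous map
$$\iota \colon \cD(R) \longrightarrow \cV(K).$$
It is injective, because the center determines $Z_I$ and the ratios of the
values of the $t_i$ determine $\alpha|_I$.  As $\cD(R)$ is compact,
$\iota$ is a homeomorphism onto a closed subset.

Now we bring in the group.  Call a valuation of $K$ \textit{maximally
ramified} if its residue field is $k$ and it is invariant under a subgroup
$A \cong (\Z/p)^n$ of $G$, for some prime $p$.  This condition makes no
reference to the model $X$.

\begin{lemma}
\label{key}
Up to scaling, the maximally ramified valuations are exactly the
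$v_{x,\alpha}$, where $x$ is a maximal rank stratum of dimension $0$ and
$\alpha \in \Delta_x$ has $\Q$-linearly independent coordinates.
\end{lemma}

\begin{proof}
Let $v$ be maximally ramified, with group $A$.  Its center $x$ has residue
field $k$, so it is a closed point, and it is fixed by $A$ because the
center is unique.  Thus Lemma~\ref{strata} applies to $x$.  Take
eigencoordinates $t_1,\dots,t_n$ at $x$, put $\alpha_i = v(t_i) > 0$, and
scale $v$ so that $\alpha \in \Delta_x$.

Suppose that $\alpha \cdot m = 0$ for a primitive vector $m \in \Z^n$.
Then $v(t^m) = 0$, so $v(t^m - c) > 0$ for some $c \in k$.  Some $m_i$ is
prime to $p$ and $A$ acts as $\mu_p^n$, so some element of $A$ multiplies
$t^m$ by a constant $\zeta \neq 1$.  By invariance,
$v(\zeta t^m - c) > 0$.  Subtracting gives $v((1-\zeta)t^m) > 0$, a
contradiction.  The $\alpha_i$ are therefore independent over $\Q$.

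Consequently, each nonzero $f \in \cO_{X,x}$ has a unique term $ct^m$ of
lowest weight, with $c \in k^*$.  By \eqref{ideals}, $f - ct^m$ is an
$\cO_{X,x}$-linear combination of monomials of weight greater than
$\alpha \cdot m$.  Hence $v(f - ct^m) > v(ct^m)$, and so
$v(f) = \alpha \cdot m = v_{x,\alpha}(f)$.

Conversely, let $x$ and $\alpha$ be as in the statement.  The group $A$ of
Lemma~\ref{strata} rescales the eigencoordinates, so it preserves
$v_{x,\alpha}$.  If nonzero $f, f' \in \cO_{X,x}$ have the same value,
then by independence their lowest terms are $ct^m$ and $c't^m$ with the
same $m$.  So $f/f'$ has residue $c/c'$, and the residue field is $k$.
\end{proof}

The points with $\Q$-linearly independent coordinates are dense in each
$\Delta_x$, and $\iota(\cP_G(X))$ is closed.  By Lemma~\ref{key},
\begin{equation}
\label{intrinsic}
\iota(\cP_G(X)) =
\overline{\{\text{maximally ramified valuations}\}} \subset \cV(K).
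\end{equation}
The right side depends only on $K/k$ and its $G$-action, which proves the
first assertion.  Finally, $\cD_G(X)$ and its subcomplex $\cP_G(X)$ have
the same $(n-1)$-cells and no cells of higher dimension.  They therefore
have the same $(n-1)$-cycles, and
$H_{n-1}(\cD_G(X)) = H_{n-1}(\cP_G(X))$.
\end{proof}

\begin{remark}
The invariance of the homeomorphism type of $\cP_G(X)$ can also be
extracted from Esser's analysis of blowups.  Formula \eqref{intrinsic}
gives somewhat more.  The homeomorphisms involve no choices, so they are
$G$-equivariant and compatible with composition.  A dominant equivariant
rational map $X \dashrightarrow Y$ between $n$-dimensional $G$-varieties
with abelian stabilizers induces a continuous map
$\cP_G(X) \to \cP_G(Y)$, since restriction $\cV(k(X)) \to \cV(k(Y))$ is
continuous and preserves maximally ramified valuations.  Lastly, the
characteristic was used only to diagonalize the stabilizers, so
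Theorem~\ref{main} holds over any algebraically closed field in which
$|G|$ is invertible.
\end{remark}

\section{Applications}

We close by deriving the main application in \cite{Esser}.  The comparison
of toric varieties with hypersurfaces is Esser's.  We shorten the
computation by finding reflections directly, in place of his analysis of
characters.

\begin{example}[Toric Actions {\cite[Example 3.1]{Esser}}]
\label{toric}
Let $Y$ be a smooth projective toric variety of dimension $n \geq 2$ with
torus $T$, and let $G \subset T$ be finite of rank $n$.  Then $G$ acts
freely on $T$ and contains the $p$-torsion subgroup of $T$ for some prime
$p$.  That subgroup acts as $\mu_p^n$ on the chart $\mathbb{A}^n$ of each
maximal cone.  Hence $R$ is the toric boundary, and all of its strata have
maximal rank.  The fan is complete, so $\cD_G(Y) \cong S^{n-1}$ and
$H_{n-1}(\cD_G(Y)) \cong \Z$.
\end{example}

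An action is \textit{linearizable} if it is $G$-birational to the action
on $\PP(V)$ for a linear representation $V$.  For abelian $G$,
diagonalizing $V$ places $G$ in the torus of $\PP(V)$.

\begin{theorem}[{\cite[Theorem 3.2]{Esser}}]
\label{hypersurfaces}
Let an abelian group $G$ of rank $n \geq 1$ act faithfully on a smooth
hypersurface $X \subset \PP^{n+1}$ of degree $d \geq 3$, where
$(n,d) \neq (2,3)$.  Then $X$ is not $G$-birational to a smooth projective
toric variety on which $G$ acts through the torus.  Consequently, it is
not linearizable.
\end{theorem}

\begin{proof}
If $n \leq 2$, then $d \geq n+2$, so $X$ has a nonzero canonical form and
is irrational.  Let $n \geq 3$ and suppose the statement fails.  Passing
to a subgroup, we may take $G \cong (\Z/p)^n$.  By Theorem~\ref{main} and
Example~\ref{toric}, $H_{n-1}(\cD_G(X)) \cong \Z$, so $\cD_G(X)$ has an
$(n-1)$-simplex.  By Lemma~\ref{strata}, $G$ has a fixed point $x$ and a
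basis $g_1,\dots,g_n$ such that $g_i$ fixes pointwise a prime divisor
$D_i$ through $x$.

The Grothendieck--Lefschetz theorem \cite[Expos\'e XII]{SGA2} says that
$\operatorname{Pic}(X) = \Z \cdot \cO_X(1)$.  So the action extends to
$\PP^{n+1}$, and we lift it to $k^{n+2}$ by requiring it to be trivial on
the line $x$.  Also, $d$ divides $\deg D_i$, so $D_i$ is not a linear
space and its span has dimension at least $n$.  This span lies in the
projectivized $1$-eigenspace of $g_i$.  In coordinates diagonalizing $G$,
each $g_i$ therefore rescales just one coordinate.  These coordinates are
distinct, since $\langle g_i, g_j \rangle$ is not cyclic for $i \neq j$.
Call them $z_1,\dots,z_n$.

For nonempty $I \subset \{1,\dots,n\}$, the linear space
$L_I = \{z_i = 0 : i \in I\}$ is a connected component of the fixed scheme
of $G_I = \langle g_i : i \in I \rangle$ in $\PP^{n+1}$.  Thus the scheme
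$X \cap L_I$ is open in $X^{G_I}$.  By \eqref{fixed}, it is smooth of
codimension at least $\rank G_I = |I|$ in $X$.  It is therefore a smooth
hypersurface of degree $d$ in $L_I \cong \PP^{n+1-|I|}$, and its
components are maximal rank strata.  It is connected when $|I| < n$ and
consists of $d$ points when $|I| = n$.  These points give $d$ simplices of
dimension $n-1$ with a common boundary, so $H_{n-1}(\cD_G(X))$ has rank at
least $d - 1 \geq 2$.  This is a contradiction.
\end{proof}

\end{document}
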